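\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition} \newtheorem{definition}{Definition}
\theoremstyle{remark} \newtheorem{remark}{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\title[Zeros of log-one-forms and rank one local systems]{Zeros of holomorphic log-one-forms and rank one local systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}
This paper gives a short proof of the following result of C.~Wei \cite{W17}. The case without boundary is due to M.~Popa and C.~Schnell \cite{PS14}.

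\begin{theorem}\label{T:general type}
If a projective log-smooth pair $(X,D)$ is of log-general type, then every global section of $\Omega^1_X(\log D)$ vanishes at some point of $X$.
\end{theorem}

It is a special case of Wei's bound in terms of the logarithmic Kodaira dimension $\kappa(X,D)$, which we also prove.

\begin{theorem}\label{T:bound}
Suppose that $(X,D)$ is a projective log-smooth pair and that no non-zero element of a subspace $W\subset H^0(X,\Omega^1_X(\log D))$ has a zero. Then
$$\dim W\leq \dim X-\kappa(X,D).$$
\end{theorem}

The main theorem of \cite{W17} concerns maps to quasi-abelian varieties, and its statement needs some notation.

\begin{definition}
A \emph{quasi-abelian variety} $T^{r,d}$ is a commutative algebraic group that is an extension of a $d$-dimensional abelian variety $A^d$ by $\mathbb{G}_m^r$. The standard action of $\mathbb{G}_m^r$ on $\PP^r$ gives an associated $\PP^r$-bundle $\pi:P^{r,d}\to A^d$. It contains $T^{r,d}$ as the complement of a simple normal crossing divisor $L$, and the invariant one-forms of $T^{r,d}$ trivialize $\Omega^1_{P^{r,d}}(\log L)$.
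\end{definition}

A \emph{log-smooth pair} consists of a smooth variety and a reduced normal crossing divisor on it. A \emph{morphism of log-pairs} $f:(X,D)\to(X',D')$ is a morphism with $f^{-1}(D')\subset D$. A \emph{log-one-form} on $(X,D)$ is a global section $\theta$ of the vector bundle $\Omega^1_X(\log D)$, and $Z(\theta)$ is the set where this section vanishes.

\begin{theorem}\label{T:quasi-abelian}
Let $f:(X,D)\to(P^{r,d},L)$ be a morphism of log-pairs, with $(X,D)$ projective and log-smooth. Suppose that
$$\omega_X(D)^{\otimes k}\otimes f^*\left(\pi^*\mathcal{A}^{-1}\otimes\OO_{P^{r,d}}(-L)\right)$$
has a non-zero section for some $k\geq1$ and some ample line bundle $\mathcal{A}$ on $A^d$. Then $Z(f^*\omega)\neq\emptyset$ for every log-one-form $\omega$ on $(P^{r,d},L)$. If $\omega$ is general, then $f^*\omega$ has a zero outside $f^{-1}(L)$.
\end{theorem}

We deduce all three theorems from one statement, in which no algebraic group appears.

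\begin{theorem}\label{T:main}
Let $(X,D)$ be a projective log-smooth pair of dimension $n$. Let $\sigma_0,\dots,\sigma_m$ be sections of $\omega_X(D)^{\otimes k}$, where $k,m\geq1$, and let $X^\circ\subset X\setminus D$ be the open set where they do not all vanish. Assume that
$$g=(\sigma_0:\dots:\sigma_m):X^\circ\to\PP^m$$
is dominant. If $W$ is a vector space of log-one-forms on $(X,D)$ whose non-zero elements have no zeros, then
\begin{enumerate}
\item $\dim W\leq n-m$;
\item no non-zero element of $W$ pulls back to zero on the general fiber of $g$.
\end{enumerate}
\end{theorem}

\begin{remark}
The argument runs as follows. The space $W$ gives an exact Koszul complex. Its exactness forces a non-zero differential in a spectral sequence built from the Hodge cohomology of a rank one local system on an open subset of $X$. After a general twist from $\PP^m$, the Betti numbers of this local system are those of a fiber of $g$, shifted by $m$ and multiplied by a constant. So they vanish in degrees below $m$, which gives (1). They are also unchanged by a deformation that is trivial on the fibers, which gives (2).
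\end{remark}

\begin{remark}
The only Hodge theory needed is Deligne's $E_1$-degeneration, for rank one connections with finite monodromy. Besides resolution of singularities, the other tools are the logarithmic de Rham theorem, the generic topological triviality of morphisms, and the Andreotti--Frankel theorem.
\end{remark}

For $D\neq0$, the only earlier proof we know is Wei's. It develops vanishing theorems for mixed Hodge modules and combines them with logarithmic comparison and duality results. The passage to Theorem \ref{T:bound} then uses the quasi-Albanese map, toroidal modifications, and Kawamata's theorem on varieties of logarithmic Kodaira dimension zero \cite{Ka81}. For $D=0$, M.~B.~Villadsen \cite{Vi21} replaced Hodge modules by Simpson's correspondence and Simpson's structure theorem for cohomology jump loci, keeping the deduction of the dimension bound given in \cite{PS14}. S.~Pietig \cite{Pi26} carried that proof over to K\"ahler manifolds. None of these tools is used here, even when $D=0$.

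Several of our ideas come from earlier work. The Koszul complex of a one-form is played against Hodge theory or vanishing theorems in \cite{GL87}, \cite{Zh97} and \cite{HK05}. Mapping it to a second complex, obtained from a root of a pluricanonical section, is the strategy of \cite{PS14}, which goes back to E.~Viehweg and K.~Zuo \cite{VZ01}. The closest precedent for our proof of (2) is \cite{Vi21}, where a general twist from $\mathrm{Pic}^0$ makes the dimension of Koszul cohomology independent of the form. Deriving coherent vanishing from local monodromy and the topology of affine varieties is the method of H.~Esnault and E.~Viehweg \cite{EV86}, \cite{EV92}, and part (1) of Claim \ref{C:main} below is a variant of their vanishing theorems. Lemma \ref{L:semicontinuity} uses Deligne's $\lambda$-connections \cite{Si97}; finer comparisons between logarithmic Higgs cohomology and local systems are due to D.~Arapura \cite{Ar97}. What we add is the use of a single Koszul complex for all of $W$, and the observation that moving the weights of a pluricanonical divisor supplies enough twists for semicontinuity to finish the proof.

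Section 2 derives the first three theorems from Theorem \ref{T:main}. Section 3 reduces Theorem \ref{T:main} to Claim \ref{C:main}. Section 4 collects what we need about logarithmic connections, and Section 5 proves the claim.

We work over $\CC$. Varieties are irreducible, but fibers of morphisms may be disconnected. Local systems are local systems of finite-dimensional complex vector spaces in the classical topology.

\section{Proof of Theorems \ref{T:general type}, \ref{T:bound} and \ref{T:quasi-abelian}}
Throughout this section we take Theorem \ref{T:main} for granted.

\begin{proof}[Proof of Theorems \ref{T:general type} and \ref{T:bound}]
Evaluation at a point is injective on $W$, so $\dim W\leq\dim X$. This settles Theorem \ref{T:bound} when $\kappa(X,D)\leq0$. If $m=\kappa(X,D)\geq1$, then some power of $\omega_X(D)$ has sections $\sigma_0,\dots,\sigma_m$ with $\sigma_1/\sigma_0,\dots,\sigma_m/\sigma_0$ algebraically independent, and Theorem \ref{T:main}(1) applies. Theorem \ref{T:general type} is the case $\kappa(X,D)=\dim X$.
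\end{proof}

\begin{proof}[Proof of Theorem \ref{T:quasi-abelian}]
Write $P=P^{r,d}$. The line bundle $\mathcal{H}=\pi^*\mathcal{A}\otimes\OO_P(L)$ is ample. Indeed, $P$ is the projectivization of a direct sum of elements of $\mathrm{Pic}^0(A^d)$ \cite[VII.16]{Se88}, and $L$ is the sum of the coordinate hyperplane bundles, so $L$ is nef and $\pi$-ample. Thus $\pi^*\mathcal{A}+\epsilon L$ is ample for small $\epsilon>0$, and it stays ample after adding $(1-\epsilon)L$.

If $f^*\omega=0$, the first assertion is clear. So assume that $f^*\omega\neq0$; then $m=\dim f(X)\geq1$. Choose sections $x_0,\dots,x_m$ of a very ample power $\mathcal{H}^{\otimes j}$ with no common zero on $f(X)$. They define a finite surjective morphism $f(X)\to\PP^m$. Let $\sigma$ be the section given by the hypothesis, and put
$$\sigma_i=\sigma^{j}\cdot f^*x_i\in H^0\left(X,\omega_X(D)^{\otimes jk}\right).$$
The resulting map $g$ is dominant, and $f$ sends each of its fibers to a finite subset of $T^{r,d}$. Hence $f^*\omega$ pulls back to zero on the general fiber of $g$. Theorem \ref{T:main}(2) shows that it has a zero.

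For the last assertion we show that, for general $\omega$, no zero lies on $f^{-1}(L)$; this is also observed in \cite{W17}. Let $D_i$ be a component of $f^{-1}(L)$. The residue of $f^*\omega$ along $D_i$ is a holomorphic function on the normalization of $D_i$. It is therefore a constant, which depends linearly on $\omega$. Take a general point $x\in D_i$ and a local equation $z_1\cdots z_s=0$ of $L$ at $f(x)$. Since $\Omega^1_P(\log L)$ is trivial, some $\omega$ takes the value $\sum_\nu dz_\nu/z_\nu$ at $f(x)$. For this $\omega$ the residue is $\sum_\nu\operatorname{ord}_{D_i}(f^*z_\nu)>0$. Consequently, for $\omega$ outside finitely many hyperplanes, $f^*\omega$ has non-zero residue along every $D_i$, and so it vanishes at no point of $f^{-1}(L)$.
\end{proof}

\section{Proof of Theorem \ref{T:main}}
Put $\cK=\omega_X(D)$. We may assume that $W\neq0$.

\begin{proof}
\emph{Step 1.}
We first shrink the base. A morphism of complex varieties is a locally trivial topological fibration over some dense Zariski open subset of the target \cite[Corollaire 5.1]{Ve76}. So there is a non-zero homogeneous polynomial $h$, of degree $\delta\geq1$, such that $g$ is smooth and a locally trivial fibration over $\{h\neq0\}$. Take a general linear form $y$, and set
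$$S=\{hy\neq0\}\subset\PP^m,\qquad u=h/y^\delta,\qquad V=g^{-1}(S).$$
Then $S$ is affine and $u$ is a unit on $S$.

Let $\overline S\to\PP^m$ be a log-resolution of $\{h=0\}$ that is an isomorphism over $\{h\neq0\}$, chosen before $y$. By Bertini's theorem, $\Delta=\overline S\setminus S$ is a simple normal crossing divisor, and the pullbacks of $\{h=0\}$ and $\{y=0\}$ have no common component. Therefore
\begin{equation}\label{E:order}
\operatorname{ord}_{\Delta_i}(u)\neq0\quad\text{for every component $\Delta_i$ of $\Delta$.}
\end{equation}

\emph{Step 2.}
Put $e=k\delta$, and consider the two non-zero sections
$$\alpha=h(\sigma_0,\dots,\sigma_m),\qquad \beta=y(\sigma_0,\dots,\sigma_m)^\delta$$
of $\cK^{\otimes e}$. We have $V=X\setminus(D\cup\{\alpha\beta=0\})$. Choose a projective log-resolution $\mu:Y\to X$ that is an isomorphism over $V$, with $D^Y=Y\setminus V$ a simple normal crossing divisor. Logarithmic forms on $(X,D)$ pull back to logarithmic forms on $(Y,D^Y)$, and we keep the same letters for them. For a line bundle $\cN$ on $Y$ we abbreviate
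$$\Omega^p(\cN)=\Omega^p_Y(\log D^Y)\otimes\cN.$$
For each rational number $c\in[0,1]$, define
$$B_c=\frac ce\operatorname{div}(\mu^*\alpha)+\frac{1-c}e\operatorname{div}(\mu^*\beta),\qquad
\cN_c=\mu^*\cK^{-1}\otimes\OO_Y(\lfloor B_c\rfloor).$$
The $\mathbb{Q}$-divisor $B_c$ is effective and supported on $D^Y$. So $\mu^*\cK^{-1}\subset\cN_c$, with equality over $V$.

\begin{claim}[Main Claim]\label{C:main}
Let $\theta$ be a log-one-form on $(X,D)$, possibly zero, that pulls back to zero on the general fiber of $g$. There is a rational $c\in[0,1]$ such that
\begin{enumerate}
\item $H^q(Y,\Omega^p(\cN_c))=0$ whenever $p+q<m$;
\item $\dim\HH^n\left(Y,(\Omega^\bullet(\cN_c),\theta\wedge)\right)\geq\sum_{p+q=n}\dim H^q(Y,\Omega^p(\cN_c))$.
\end{enumerate}
\end{claim}

The claim is proved in Section 5.

\emph{Step 3.}
In this step $c$ is arbitrary. Let $\theta_1,\dots,\theta_w$ be a basis of $W$. These forms are linearly independent at every point of $X$, so $l=n-w\geq0$. Define a complex $C_Y$, in degrees $0,\dots,l+1$, by
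$$C_Y^p=\mathrm{Sym}^{l-p}W\otimes\Omega^p(\cN_c)\quad(0\leq p\leq l),\qquad C_Y^{l+1}=\Omega^n(\cN_c).$$
In degrees $p<l$ the differential is
$$G\otimes\eta\mapsto\sum_{i=1}^w\frac{\partial G}{\partial\theta_i}\otimes(\theta_i\wedge\eta),$$
and in degree $l$ it is $\eta\mapsto\theta_1\wedge\dots\wedge\theta_w\wedge\eta$. The same formulas, with $\Omega^p_X(\log D)\otimes\cK^{-1}$ in place of $\Omega^p(\cN_c)$, define a complex $C_X$ on $X$. Its last term is $\OO_X$.

The complex $C_X$ is exact. To see this, trivialize $\cK$ and write $\Omega^1_X(\log D)=(W\otimes\OO_X)\oplus\mathcal{Q}$ locally, with $\mathcal{Q}$ free of rank $l$. The part of $C_X$ in degrees at most $l$ is then the direct sum, over $0\leq j\leq l$, of the complexes
$$\left[\mathrm{Sym}^{j}W\to\mathrm{Sym}^{j-1}W\otimes W\to\dots\to{\textstyle\bigwedge^{j}}W\right]\otimes{\textstyle\bigwedge^{l-j}}\mathcal{Q}.$$
The bracket is the homogeneous part of degree $j$ of the polynomial de Rham complex, so it is exact for $j>0$. The summand $j=0$ is $\bigwedge^l\mathcal{Q}$, which maps isomorphically onto the last term.

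A bounded exact complex of vector bundles splits locally, so $\mu^*C_X$ is exact too. Pullback of forms and the inclusion $\mu^*\cK^{-1}\subset\cN_c$ give a morphism $\mu^*C_X\to C_Y$ that is an isomorphism over $V$. It sends $1\in H^0(Y,\OO_Y)$ to a non-zero section of $C_Y^{l+1}$. The class of this section in $\HH^{l+1}(Y,C_Y)$ is zero, since it comes from $\HH^{l+1}(Y,\mu^*C_X)=0$. In the spectral sequence
$$E_1^{p,q}=H^q(Y,C_Y^p)\Longrightarrow\HH^{p+q}(Y,C_Y),$$
the term $E_\infty^{l+1,0}$ is the image of $H^0(Y,C_Y^{l+1})$ in $\HH^{l+1}(Y,C_Y)$. We conclude that
\begin{equation}\label{E:drop}
\dim E_\infty^{l+1,0}<\dim E_1^{l+1,0}.
\end{equation}

\emph{Step 4.}
To prove (1), take the number $c$ that Claim \ref{C:main} provides for $\theta=0$. By \eqref{E:drop}, a non-zero differential arrives at the position $(l+1,0)$. Its source has total degree $l$, so $H^q(Y,\Omega^p(\cN_c))\neq0$ for some $p,q$ with $p+q=l$. Part (1) of the claim gives $l\geq m$, that is, $w\leq n-m$.

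To prove (2), suppose that a non-zero $\theta\in W$ pulls back to zero on the general fiber of $g$. Replace $W$ by $\CC\theta$, and take the number $c$ that the claim provides for $\theta$. Now $l+1=n$, and the bases $\theta^j/j!$ of $\mathrm{Sym}^jW$ identify $C_Y$ with $(\Omega^\bullet(\cN_c),\theta\wedge)$. By \eqref{E:drop},
$$\dim\HH^n(Y,C_Y)=\sum_{p+q=n}\dim E_\infty^{p,q}<\sum_{p+q=n}\dim H^q(Y,\Omega^p(\cN_c)).$$
This contradicts part (2) of the claim.
\end{proof}

\section{Logarithmic connections and related comparisons}
In this section $Y$ is any smooth projective variety, $D^Y$ is a simple normal crossing divisor on it, and $V=Y\setminus D^Y$. Let $\cN$ be a line bundle with an integrable logarithmic connection $\nabla:\cN\to\Omega^1(\cN)$, and let $\LL$ be its local system of flat sections on $V$. The residue of $\nabla$ along each component of $D^Y$ is a complex number. We quote two classical results.

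\begin{prop}[{\cite[II.6.10]{De70}}]\label{P:comparison}
If no residue of $\nabla$ is a positive integer, then for all $i$,
$$\HH^i\left(Y,(\Omega^\bullet(\cN),\nabla)\right)\simeq H^i(V,\LL).$$
\end{prop}

\begin{prop}[{\cite[3.2.13]{De71}, \cite[Theorem 3.2]{EV92}}]\label{P:degeneration}
If $\LL$ has finite monodromy and all residues of $\nabla$ lie in $[0,1)$, then the Hodge to de Rham spectral sequence of $(\Omega^\bullet(\cN),\nabla)$ degenerates at $E_1$. Thus for all $i$,
$$\sum_{p+q=i}\dim H^q(Y,\Omega^p(\cN))=\dim H^i(V,\LL).$$
\end{prop}

The second proposition is an eigenspace of Deligne's degeneration theorem on a cyclic cover. For $(\cN,\nabla)=(\OO_Y,d)$ it shows that every log-one-form $\theta$ is closed. Hence $\nabla+t\theta$ is an integrable logarithmic connection for every $t\in\CC$.

\begin{lemma}\label{L:semicontinuity}
Let $\theta$ be a log-one-form on $(Y,D^Y)$. For all but finitely many $t\in\CC$, and for all $i$,
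$$\dim\HH^i\left(Y,(\Omega^\bullet(\cN),\nabla+t\theta)\right)\leq\dim\HH^i\left(Y,(\Omega^\bullet(\cN),\theta\wedge)\right).$$
\end{lemma}

\begin{proof}
Since $d\theta=0$, the operator $\lambda\nabla+\theta\wedge$ on $\Omega^\bullet(\cN)\otimes_\CC\CC[\lambda]$ has square zero. Let $K$ be the total \v{C}ech complex of this complex for a finite affine cover of $Y$. It is a bounded complex of free $\CC[\lambda]$-modules. Its cohomology is finitely generated, because filtering by the degree of forms gives a spectral sequence with first page $H^q(Y,\Omega^p(\cN))\otimes\CC[\lambda]$.

For $a\in\CC$, the quotient $K_a=K/(\lambda-a)K$ computes the hypercohomology for the differential $a\nabla+\theta\wedge$. The exact sequence
$$0\to H^i(K)/(\lambda-a)H^i(K)\to H^i(K_a)\to\ker\left(\lambda-a\mid H^{i+1}(K)\right)\to0$$
shows that $\dim H^i(K_a)\geq\operatorname{rank}H^i(K)$, with equality for all but finitely many $a$. So $\dim H^i(K_{1/t})\leq\dim H^i(K_0)$ for all but finitely many $t\neq0$. Finally, multiplication by $t^p$ in degree $p$ is an isomorphism from $(\Omega^\bullet(\cN),t^{-1}\nabla+\theta\wedge)$ to $(\Omega^\bullet(\cN),\nabla+t\theta)$.
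\end{proof}

\section{Twisted Betti numbers and the proof of the claim}
We return to the notation of Steps 1 and 2 of Section 3. Let $F$ be a general fiber of $g:V\to S$, and let $\chi(S)$ be the topological Euler characteristic of $S$. For $c\in[0,1]$, let $\UU_c$ be the rank one local system on $S$ spanned by the branches of $u^{-c/e}$. It consists of the flat sections of $d+\frac ce\frac{du}u$.

\begin{prop}\label{P:betti}
Let $\LL$ be a rank one local system on $V$. For all but finitely many $c\in[0,1]$, and for all $i$,
$$\dim H^i(V,\LL\otimes g^*\UU_c)=(-1)^m\chi(S)\cdot\dim H^{i-m}(F,\LL|_F).$$
\end{prop}

\begin{proof}
As $g:V\to S$ is a locally trivial fibration, each $R^jg_*\LL$ is a local system with stalk $H^j(F,\LL|_F)$, and only finitely many of them are non-zero. Put
$$\MM^j=R^jg_*(\LL\otimes g^*\UU_c)=(R^jg_*\LL)\otimes\UU_c.$$
The monodromy of $\UU_c$ around a component $\Delta_\nu$ of $\Delta$ is
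$$\exp\left(-2\pi\sqrt{-1}\,c\operatorname{ord}_{\Delta_\nu}(u)/e\right).$$
By \eqref{E:order}, after excluding finitely many $c\in[0,1]$, no monodromy of any $\MM^j$ around any $\Delta_\nu$ has $1$ as an eigenvalue.

Let $\iota:S\to\overline S$ be the inclusion. At a point lying on exactly $s\geq1$ components of $\Delta$, the stalk of $R^i\iota_*\MM^j$ is the $i$-th cohomology of the group $\mathbb{Z}^s$, acting through the local monodromies. If $\gamma$ is one of these monodromies, then $\gamma-1$ is invertible on the coefficients, while it induces zero on group cohomology. So the stalk vanishes. This means that $\iota_!\MM^j\simeq\mathbf{R}\iota_*\MM^j$, and hence
$$H^i_c(S,\MM^j)\simeq H^i(S,\MM^j).$$
A smooth affine variety of dimension $m$ has the homotopy type of a CW complex of dimension at most $m$ (Andreotti--Frankel; see \cite[Theorem 7.2]{Mi63}). So the right side vanishes for $i>m$. By Poincar\'e duality, the left side vanishes for $i<m$. Only $H^m(S,\MM^j)$ remains, and the Euler characteristic shows that its dimension is $(-1)^m\chi(S)\operatorname{rank}\MM^j$. The Leray spectral sequence now gives $H^i(V,\LL\otimes g^*\UU_c)\simeq H^m(S,\MM^{i-m})$, and the formula follows.
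\end{proof}

\begin{proof}[Proof of Claim \ref{C:main} (Main Claim)]
We begin by putting a connection on $\cN_c$. For a local frame $\varepsilon$ of $\mu^*\cK$, write $\mu^*\alpha=a\,\varepsilon^{e}$ and $\mu^*\beta=b\,\varepsilon^{e}$, and set
$$\nabla_c(\varepsilon^{-1})=\left(\frac ce\,\frac{da}a+\frac{1-c}e\,\frac{db}b\right)\otimes\varepsilon^{-1}.$$
Replacing $\varepsilon$ by $v\varepsilon$ changes the bracket by $-dv/v$. So the formula defines an integrable logarithmic connection on $\mu^*\cK^{-1}$, whose residues are the coefficients of $B_c$. The residues of the induced connection on $\cN_c$ are the coefficients of $B_c-\lfloor B_c\rfloor$, which lie in $[0,1)$. The flat sections are spanned by the branches of $\alpha^{-c/e}\beta^{-(1-c)/e}$, so the monodromy is finite for rational $c$. Thus Proposition \ref{P:degeneration} applies to $(\cN_c,\nabla_c)$.

Over $V$ all the $\cN_c$ coincide, and $a/b=g^*u$ gives $\nabla_c=\nabla_0+\frac ce\,g^*\frac{du}u$. Let $\LL_t$ be the local system of $\nabla_0+t\theta$ on $V$. Then the local system of $\nabla_c+t\theta$ is $\LL_t\otimes g^*\UU_c$. Since $\theta$ pulls back to zero on $F$, we have $\LL_t|_F=\LL_0|_F$.

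We choose $t$ first and $c$ afterwards. For a given rational $c\in[0,1]$, all but countably many $t\in\CC$ satisfy both of the following conditions: no residue of $\nabla_c+t\theta$ on $\cN_c$ is a positive integer, and the inequality of Lemma \ref{L:semicontinuity} holds for $(\cN_c,\nabla_c)$. Fix one $t$ that satisfies them for every rational $c\in[0,1]$. Then fix a rational $c\in[0,1]$ for which the formula of Proposition \ref{P:betti} holds for both $\LL_0$ and $\LL_t$. That formula gives
$$b_i:=\dim H^i(V,\LL_0\otimes g^*\UU_c)=\dim H^i(V,\LL_t\otimes g^*\UU_c)$$
for all $i$, and $b_i=0$ for $i<m$.

By Proposition \ref{P:degeneration},
$$\sum_{p+q=i}\dim H^q(Y,\Omega^p(\cN_c))=b_i,$$
which proves (1). By Proposition \ref{P:comparison} and Lemma \ref{L:semicontinuity},
$$b_n=\dim\HH^n\left(Y,(\Omega^\bullet(\cN_c),\nabla_c+t\theta)\right)\leq\dim\HH^n\left(Y,(\Omega^\bullet(\cN_c),\theta\wedge)\right),$$
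which proves (2).
\end{proof}

\begin{thebibliography}{EV92}

\bibitem[Ar97]{Ar97}
D.~Arapura, \emph{Geometry of cohomology support loci for local systems. I}, J. Algebraic Geom. \textbf{6} (1997), 563--597.

\bibitem[De70]{De70}
P.~Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem[De71]{De71}
P.~Deligne, \emph{Th\'eorie de Hodge. II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem[EV86]{EV86}
H.~Esnault and E.~Viehweg, \emph{Logarithmic de Rham complexes and vanishing theorems}, Invent. Math. \textbf{86} (1986), 161--194.

\bibitem[EV92]{EV92}
H.~Esnault and E.~Viehweg, \emph{Lectures on vanishing theorems}, DMV Seminar 20, Birkh\"auser, 1992.

\bibitem[GL87]{GL87}
M.~Green and R.~Lazarsfeld, \emph{Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville}, Invent. Math. \textbf{90} (1987), 389--407.

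\bibitem[HK05]{HK05}
C.~D.~Hacon and S.~J.~Kov\'acs, \emph{Holomorphic one-forms on varieties of general type}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{38} (2005), 599--607.

\bibitem[Ka81]{Ka81}
Y.~Kawamata, \emph{Characterization of abelian varieties}, Compositio Math. \textbf{43} (1981), 253--276.

\bibitem[Mi63]{Mi63}
J.~Milnor, \emph{Morse theory}, Ann. of Math. Studies 51, Princeton University Press, 1963.

\bibitem[Pi26]{Pi26}
S.~Pietig, \emph{Holomorphic 1-forms without zeros on K\"ahler manifolds}, arXiv:2610.40097.

\bibitem[PS14]{PS14}
M.~Popa and C.~Schnell, \emph{Kodaira dimension and zeros of holomorphic one-forms}, Ann. of Math. (2) \textbf{179} (2014), 1109--1120.

\bibitem[Se88]{Se88}
J.-P.~Serre, \emph{Algebraic groups and class fields}, Grad. Texts in Math. 117, Springer, 1988.

\bibitem[Si97]{Si97}
C.~Simpson, \emph{The Hodge filtration on nonabelian cohomology}, Algebraic geometry (Santa Cruz, 1995), Proc. Sympos. Pure Math. 62, Part 2, Amer. Math. Soc., 1997, 217--281.

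\bibitem[Ve76]{Ve76}
J.-L.~Verdier, \emph{Stratifications de Whitney et th\'eor\`eme de Bertini--Sard}, Invent. Math. \textbf{36} (1976), 295--312.

\bibitem[Vi21]{Vi21}
M.~B.~Villadsen, \emph{Kodaira dimension and zeros of holomorphic one-forms, revisited}, arXiv:2102.08347.

\bibitem[VZ01]{VZ01}
E.~Viehweg and K.~Zuo, \emph{On the isotriviality of families of projective manifolds over curves}, J. Algebraic Geom. \textbf{10} (2001), 781--799.

\bibitem[W17]{W17}
C.~Wei, \emph{Logarithmic Kodaira dimension and zeros of holomorphic log-one-forms}, arXiv:1711.05854.

\bibitem[Zh97]{Zh97}
Q.~Zhang, \emph{Global holomorphic one-forms on projective manifolds with ample canonical bundles}, J. Algebraic Geom. \textbf{6} (1997), 777--787.

\end{thebibliography}
\end{document}
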